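\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Realpart}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Nc}{N_{\text{circ}}}
\newcommand{\Nm}{N_{\text{mirr}}}
\newcommand{\KG}{\text{KG}}

\title{Superconducting circuits and moving mirrors\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the vacuum radiation of a semiopen superconducting waveguide with that of the moving mirror it simulates, without expanding in the amplitude or speed of the modulation. For every smooth positive Robin length that is modulated for a finite time and returns to its initial value, we prove that the circuit emits fewer photons than the nonrelativistic mirror formula predicts. The mirror itself, if subluminal, emits more. The circuit therefore captures none of the relativistic enhancement of the photon number. We bound the simulation error from both sides, and we bound each squeezing parameter of the circuit by the corresponding singular value of the first-order mirror kernel. For a long harmonic drive of any admissible amplitude, the mirror also yields strictly more two-mode entanglement. The ordering of the photon numbers survives a finite plasma frequency if the product of plasma frequency and effective length stays above about $1.492$ times the phase velocity. It can be reversed if the static value of this product is below $\sqrt2$ times the phase velocity.
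\end{abstract}

\section{Introduction}

Moore showed that a cavity with moving walls creates photons from the vacuum~\cite{Moore}, and Fulling and Davies found the corresponding radiation from a single mirror~\cite{FD}. This Dynamical Casimir Effect is very weak for mechanically attainable motions. Johansson et al.\ proposed to simulate it in a waveguide terminated by a superconducting quantum-interference device (SQUID)~\cite{Johansson}. Both the radiation and its entanglement have since been observed in such circuits~\cite{Wilson,Schneider}.

We set $\hbar$ and the phase velocity to unity. The field $\phi$ in the waveguide obeys the massless wave equation on $x\ge0$, with the boundary condition~\cite{Johansson}
\begin{align}
c\,\partial_t^2\phi(t,0)+\frac{\phi(t,0)}{L(t)}-\partial_x\phi(t,0)=0 .
\label{bc}
\end{align}
Here $L(t)$ is the effective length of the SQUID, the constant $c\ge0$ is proportional to its capacitance, and $\omega_p=(cL)^{-1/2}$ is its plasma frequency. For $c=0$, \eqref{bc} is a Robin condition. At low frequencies it imitates a Dirichlet mirror on the worldline $x=-L(t)$,
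\begin{align}
\phi\bigl(t,-L(t)\bigr)=0 .
\label{mirror}
\end{align}

The Robin problem was solved to first order in the modulation by Silva and Farina~\cite{SF}. Doukas and Louko compared it with \eqref{mirror} at that order, and found that the mirror produces more photons and more entanglement~\cite{DL}. Higher sidebands have been studied perturbatively and numerically~\cite{Johansson,Rego13}, the capacitance term has been included in~\cite{Fosco,Rego14}, and the accuracy of cavity simulations is examined in~\cite{Bosco}. The correspondence is also used at speeds approaching that of light~\cite{Toussaint}. On the mirror side, exact integral representations of the photon number are known~\cite{Ritus,Good}, and Good, Ievlev and Zholdasbay have evaluated them for several relativistic families~\cite{Good}. We are not aware of an inequality between the two systems that holds beyond perturbation theory.

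In this paper we establish such inequalities. Throughout, $L$ is smooth, strictly positive, nonconstant, and equal to a constant $\Lambda$ outside a bounded interval. The incoming state is the vacuum. We write
\begin{align}
L_-=\min L,\quad L_+=\max L,\quad v_*=\max|\dot L|,\quad
\hat L(\Omega)=\int e^{i\Omega t}\bigl(L(t)-\Lambda\bigr)\,dt .
\end{align}
Statements about the mirror assume $v_*<1$, while those about the circuit do not. The familiar first-order, or nonrelativistic, Bogoliubov coefficient and photon number of the mirror are~\cite{DL,LJR}
\begin{align}
\beta_0(k,k')=\frac{\sqrt{kk'}}{\pi}\,\hat L(k+k'),\qquad
N_0=\iint|\beta_0|^2=\frac1{6\pi^2}\int_0^\infty\Omega^3|\hat L(\Omega)|^2\,d\Omega .
\label{N0}
\end{align}
A double integral with no stated measure is over $k,k'>0$.

Let $\Nc$ and $\Nm$ be the exact mean photon numbers for \eqref{bc} and \eqref{mirror}, the latter counted on one side of the mirror. Our main result is
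\begin{align}
\Nc<N_0<\Nm
\qquad\text{whenever}\qquad
L_-\ge\bigl(1+\sqrt{3/2}\,\bigr)\,c .
\label{main}
\end{align}
For the Robin boundary the condition is automatic. The constant $1+\sqrt{3/2}\approx2.225$ cannot be replaced by any number below~$2$. For the Robin boundary we also obtain two-sided bounds on $\Nc/\Nm$, and nonperturbative comparisons of squeezing and entanglement.

The two halves of \eqref{main} have different origins. The first follows from a sum rule whose remainder is positive because the inductance is positive. The argument is in the spirit of the passivity estimates of control theory~\cite{Zames}. The second follows from Jensen's inequality for the velocities of chords of the worldline.

Section~\ref{sec:circuit} treats the circuit and Section~\ref{sec:mirror} the mirror. Section~\ref{sec:comparison} compares them, and Section~\ref{sec:conclusions} concludes. Three technical estimates are deferred to the appendices.

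\section{Semiopen waveguide\label{sec:circuit}}

We first derive the sum rule for arbitrary $c\ge0$. We apply it to the Robin boundary in subsection~\ref{sub:robin}, study the Robin squeezing parameters in subsection~\ref{sub:squeeze}, and return to $c>0$ in subsection~\ref{sub:plasma}.

\subsection{Bogoliubov coefficients}

Write $\phi=f(t+x)+g(t-x)$, where $f$ is incoming and $g$ is outgoing, and let $q=f+g$ be the boundary value. As in the wall creation problem of~\cite{BL}, the boundary condition becomes an ordinary differential equation,
\begin{align}
(D+\lambda)q=2\dot f,\qquad D:=\partial_t+c\,\partial_t^2,\qquad\lambda:=1/L .
\label{ode}
\end{align}
Hence $g=(2G\partial_t-1)f$, where $G$ is the retarded inverse of $D+\lambda$. The properties of $G$ that we need are proved in Appendix~\ref{app:green}.

We represent operators on $L^2(\mathbb R)$ by their kernels in the basis $e^{-i\omega t}/\sqrt{2\pi}$. Then $D$ is multiplication by $D(\omega)=-i\omega-c\omega^2$, and $L-\Lambda$ has the kernel $\hat L(\omega-\omega')/(2\pi)$. The incoming mode $e^{ik't}/\sqrt{4\pi k'}$ is scattered into the outgoing mode $e^{-ikt}/\sqrt{4\pi k}$ with amplitude $i\beta(k,k')$, where
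\begin{align}
\beta(k,k')=2\sqrt{kk'}\,G(k,-k'),\qquad \Nc=\iint|\beta|^2 .
\end{align}
To first order in $L-\Lambda$,
\begin{align}
\beta(k,k')\simeq\frac{\beta_0(k,k')}{\bigl[1+\Lambda D(k)\bigr]\bigl[1+\Lambda D(-k')\bigr]} ,
\label{first}
\end{align}
which agrees up to phases with \cite{SF,DL,Rego14}.

\subsection{Sum rule}

Let $P$ project onto $\omega>0$, and define
\begin{align}
Z=[P,G],\qquad C=[P,L].
\end{align}
Their kernels at $(k,-k')$ are $\beta/(2\sqrt{kk'})$ and $\beta_0/(2\sqrt{kk'})$. Since $G$ and $L$ are real, their kernels at $(-k,k')$ are minus the complex conjugates of these.

Call an operator $Y$ admissible if its kernel vanishes for $\omega\omega'>0$ and if $Y$, $DY$, $YD$ and $\tilde Y:=DYD$ are Hilbert-Schmidt. Both $C$ and $Z$ are admissible, and (Appendix~\ref{app:green})
\begin{align}
(1+LD)\,Z\,(1+DL)=C .
\label{ZC}
\end{align}

We split $L+1/D$ into its Hermitian and anti-Hermitian parts,
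\begin{align}
L+\frac1D=A+i\mu,\qquad
A=L-\frac{c}{1+c^2\omega^2},\qquad
\mu=\frac1{\omega(1+c^2\omega^2)} .
\end{align}
For admissible operators we define
\begin{subequations}
\begin{align}
\|Y\|_*^2&=2\int_{\mathbb R^2}|\omega\omega'|\,|Y(\omega,\omega')|^2\,d\omega\,d\omega',\\
\langle Y,Y'\rangle&=2\Realpart\tr\bigl(\tilde Y^\dagger Y'\bigr),\\
\Pi(Y,Y')&=2\Realpart\tr\bigl(\tilde Y^\dagger A\tilde Y'A\bigr).
\end{align}
\end{subequations}
In particular $\|Z\|_*^2=\Nc$ and $\|C\|_*^2=N_0$. Both are finite, because $2|\omega\omega'|\le1+|D(\omega)D(\omega')|^2$.

For admissible $Y$ we have
\begin{align}
(1+LD)Y(1+DL)=A\tilde YA+i\mu\tilde YA+iA\tilde Y\mu-\mu\tilde Y\mu .
\end{align}
Each term is Hilbert-Schmidt, since $A$ and $\mu D$ are bounded. Multiply by $2\tilde Y^\dagger$ and take the real part of the trace. The two middle terms drop out, because $A$, $\tilde Y^\dagger\mu\tilde Y$ and $\tilde Y\mu\tilde Y^\dagger$ are self-adjoint. In the last term $\mu(\omega)\mu(\omega')<0$ on the support of the kernel, and $|\mu||D|^2=|\omega|$. Therefore
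\begin{align}
2\Realpart\tr\bigl[\tilde Y^\dagger(1+LD)Y(1+DL)\bigr]=\|Y\|_*^2+\Pi(Y,Y).
\label{identity}
\end{align}
Setting $Y=Z$ and using \eqref{ZC}, we obtain the exact sum rule
\begin{align}
\Nc+\Pi(Z,Z)=\langle Z,C\rangle .
\label{sumrule}
\end{align}

Suppose now that $L_-\ge c$. Then $A\ge A_0:=L_--c/(1+c^2\omega^2)\ge0$. The trace of a product of two positive operators is nonnegative, so replacing each $A$ in $\Pi(Z,Z)$ in turn by $A_0$ cannot increase it. With the abbreviations
\begin{align}
a=1+c^2k^2,\qquad a'=1+c^2k'^2,\qquad w=kk'(L_-a-c)(L_-a'-c),
\end{align}
the sum rule gives
\begin{align}
\iint(1+w)|\beta|^2\le\iint\sqrt{aa'}\,|\beta|\,|\beta_0| .
\end{align}
We multiply by two and insert
\begin{align*}
2\sqrt{aa'}\,|\beta|\,|\beta_0|\le(1+2w)|\beta|^2+\frac{aa'|\beta_0|^2}{1+2w}.
\end{align*}
The finite terms $2\iint w|\beta|^2$ cancel, leaving
\begin{align}
\Nc\le\iint\frac{aa'}{1+2w}\,|\beta_0|^2 .
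\label{master}
\end{align}

\subsection{Robin boundary: photon number\label{sub:robin}}

Let $c=0$, so that $a=a'=1$ and $w=L_-^2kk'$. At fixed $\Omega=k+k'$, the mean of $kk'$ over $0<k<\Omega$ is $\Omega^2/6$. The function $p\mapsto p/(1+2L_-^2p)$ is concave, and so \eqref{master} gives
\begin{align}
\Nc\le\frac1{6\pi^2}\int_0^\infty\frac{\Omega^3|\hat L(\Omega)|^2}{1+L_-^2\Omega^2/3}\,d\Omega<N_0 .
\label{upper}
\end{align}

The same identity also yields a lower bound. For $c=0$, $\langle\cdot,\cdot\rangle$ is the real inner product belonging to $\|\cdot\|_*$, and $\Pi$ is a nonnegative symmetric form. Put $E=Z-C$. The sum rule then reads
\begin{align}
N_0-\Nc=\|E\|_*^2+2\Pi(Z,Z).
\label{deficit}
\end{align}
Since $LDC+CDL=[P,LDL]$, equation \eqref{ZC} gives
\begin{align}
(1+LD)E(1+DL)=\Gamma-L\tilde CL,\qquad\Gamma:=-[P,LDL].
\end{align}
Applying \eqref{identity} to $E$, we find
\begin{align*}
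\Pi(E,C)=\langle E,\Gamma\rangle-\|E\|_*^2-\Pi(E,E).
\end{align*}
We expand $\Pi(Z,Z)$ in \eqref{deficit} and eliminate $\Pi(E,C)$:
\begin{align}
N_0-\Nc&=4\langle E,\Gamma\rangle-3\|E\|_*^2-2\Pi(E,E)+2\Pi(C,C)\notag\\
&\le\tfrac43\|\Gamma\|_*^2+2\Pi(C,C).
\end{align}

Now $LDL=\frac12(L^2D+DL^2)$, so that
\begin{align*}
|\Gamma(k,-k')|=\frac{|k-k'|}{4\pi}\,\bigl|\widehat{L^2}(k+k')\bigr| ,
\end{align*}
where $\widehat{L^2}$ is the transform of $L^2-\Lambda^2$. Also $\Pi(C,C)\le L_+^2\iint kk'|\beta_0|^2$. At fixed $\Omega$, both $kk'(k-k')^2$ and $k^2k'^2$ integrate to $\Omega^5/30$. Hence
\begin{align}
\Nc\ge(1-\delta)N_0,\qquad
\delta:=\frac1{90\pi^2N_0}\int_0^\infty\Omega^5\Bigl(\bigl|\widehat{L^2}\bigr|^2+6L_+^2|\hat L|^2\Bigr)d\Omega .
\label{lower}
\end{align}
By \eqref{deficit}, the same quantity controls the whole Bogoliubov kernel:
\begin{align}
\iint|\beta-\beta_0|^2\le\delta N_0 .
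\end{align}

As a consistency check, take a weak, slow and long harmonic drive of frequency $\omega_d$. To leading order, \eqref{upper} and \eqref{lower} place $1-\Nc/N_0$ between $\frac13(\Lambda\omega_d)^2$ and $\frac23(\Lambda\omega_d)^2$, while \eqref{first} gives $\frac35(\Lambda\omega_d)^2$.

\subsection{Robin boundary: squeezing\label{sub:squeeze}}

We keep $c=0$ and regard $\beta$ and $\beta_0$ as operators on $L^2(0,\infty)$. We shall compare their singular values $s_1\ge s_2\ge\cdots$ one by one.

Let $(\cdot,\cdot)$ be the $L^2$ inner product, antilinear in its first entry, and let $\|f\|_{\KG}^2=2(f,|\omega|f)$. Send in the negative frequency packet
\begin{align*}
f(t)=\int_0^\infty\xi(k')\,\frac{e^{ik't}}{\sqrt{4\pi k'}}\,dk',
\end{align*}
where $\xi$ is smooth and compactly supported in $(0,\infty)$. Then $\|f\|_{\KG}=\|\xi\|$. The boundary condition reads $Ly=f+g$, with $y=\dot f-\dot g$.

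Denote the positive and negative frequency parts of $g$ and $y$ by subscripts $\pm$. Then $y_+=-\dot g_+$ and $y_-=\dot u$, where $u=f-g_-$. Put
\begin{align}
p=\|g_+\|_{\KG}^2=\|\beta\xi\|^2,\quad n=\|u\|_{\KG}^2,\quad
m_\pm=2(y_\pm,Ly_\pm),\quad b=2(y_+,Ly_-).
\end{align}
Taking the inner products of the boundary condition with $2y_+$ and $2y_-$ gives
\begin{align}
m_++ip+b=0,\qquad m_--in+\bar b=\zeta,
\label{two}
\end{align}
where $\zeta=4(\dot u,f)$ satisfies $|\zeta|\le2\sqrt n\,\|\xi\|$. It follows that
\begin{align}
(m_++ip)(m_--in)-|b|^2=-b\zeta .
\end{align}
Since $L>0$, the Cauchy-Schwarz inequality gives $m_+m_-\ge|b|^2$. The real part of the last equation therefore implies $pn\le|b||\zeta|$.

If $\eta$ is the mode amplitude of $u$, so that $\|\eta\|^2=n$, then $b=\frac12(i\beta\xi,\beta_0\eta)$. Hence $|b|\le\frac12\sqrt n\,\|\beta_0^\dagger\beta\xi\|$. For $n>0$ we conclude that
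\begin{align}
\|\beta\xi\|^2\le\|\beta_0^\dagger\beta\xi\|\,\|\xi\| .
\label{vector}
\end{align}
If $n=0$ then $b=0$, \eqref{two} gives $p=0$, and \eqref{vector} holds trivially. By continuity it holds for all $\xi\in L^2(0,\infty)$.

Suppose $s_j(\beta)>0$, and let $\xi$ range over the span of the first $j$ right singular vectors of $\beta$. Then $\psi=\beta\xi$ ranges over a $j$-dimensional space and $\|\psi\|\ge s_j(\beta)\|\xi\|$. On this space \eqref{vector} gives $\|\beta_0^\dagger\psi\|\ge s_j(\beta)\|\psi\|$. By the min-max principle,
\begin{align}
s_j(\beta)\le s_j(\beta_0),\qquad j=1,2,\ldots
\label{singular}
\end{align}

\subsection{Finite plasma frequency\label{sub:plasma}}

For $c>0$ the factor $aa'/(1+2w)$ in \eqref{master} can exceed unity. However, $|\beta_0|^2/(kk')$ depends only on $k+k'$, so only an average of this factor matters. We show in Appendix~\ref{app:average} that if $L_-\ge(1+\sqrt{3/2}\,)c$, then
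\begin{align}
\int_0^\Omega\frac{kk'\,aa'}{1+2w}\,dk<\frac{\Omega^3}{6},\qquad k'=\Omega-k,
\label{average}
\end{align}
for every $\Omega>0$. Together with \eqref{upper}, this proves the first inequality in~\eqref{main}.

Some such condition is necessary. Let $L=\Lambda+\varepsilon\ell(t/T)$ with a fixed profile $\ell$. As $\varepsilon\to0$, the error in \eqref{first} is $o(\varepsilon)$ in Hilbert-Schmidt norm (Appendix~\ref{app:green}). The ratio $\Nc/N_0$ thus tends to the mean of $R(k)R(k')$ under the probability density $|\beta_0|^2/N_0$, where
\begin{align}
R(k)=|1+\Lambda D(k)|^{-2}=\bigl[1-\Lambda(2c-\Lambda)k^2+\Lambda^2c^2k^4\bigr]^{-1}.
\end{align}
The function $R$ is bounded. Under this density the frequencies scale as $1/T$ and have finite moments of all orders. Hence
\begin{align}
\lim_{\varepsilon\to0}\frac{\Nc}{N_0}=1+\Lambda(2c-\Lambda)\frac{K}{T^2}+O(T^{-4}),
\label{reverse}
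\end{align}
where $K>0$ depends only on $\ell$. For $\Lambda<2c$ and large $T$, the limit exceeds unity.

\section{Moving mirror\label{sec:mirror}}

In this section we express $N_0$ and $\Nm$ as two values of one linear functional, which is nonnegative on convex functions.

\subsection{Chord velocities}

Define the chord velocity
\begin{align}
\bar v(t,t')=\frac{L(t)-L(t')}{t-t'},
\end{align}
extended smoothly to $t=t'$. For a smooth function $F$ on $[-v_*,v_*]$ with $F(0)=F'(0)=0$, let
\begin{align}
I[F]=\frac1{4\pi^2}\int_{\mathbb R^2}F''(\bar v)\,\partial_t\bar v\,\partial_{t'}\bar v\,dt\,dt' .
\label{Idef}
\end{align}
Write $t=m+h/2$ and $t'=m-h/2$. At large $|h|$ at most one of $t$ and $t'$ lies in the modulation interval. The integrand is then $O(|h|^{-3})$ and is supported on a set of $m$ of bounded measure, so the integral converges absolutely.

Differentiating $h\bar v=L(t)-L(t')$ gives $\partial_t\partial_{t'}\bar v=(2/h)\,\partial_h\bar v$. Therefore
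\begin{align}
F''(\bar v)\,\partial_t\bar v\,\partial_{t'}\bar v
=\Bigl(\tfrac14\partial_m^2-\partial_h^2-\frac2h\,\partial_h\Bigr)F(\bar v).
\end{align}
Integration over $m$ gives $-M''-2M'/h$, where $M(h)=\int F(\bar v)\,dm$. The function $M$ is smooth and even, with $M=O(h^{-2})$ and $M'=O(|h|^{-3})$ at infinity. Integrating by parts in $h$, we find
\begin{align}
I[F]=\frac1{\pi^2}\int_0^\infty\frac{dh}{h^2}\int dt\,
\Bigl[F\bigl(\dot L(t)\bigr)-F\bigl(\bar v(t+h,t)\bigr)\Bigr].
\label{jensen}
\end{align}

Now $\bar v(t+h,t)$ is the average of $\dot L$ over $[t,t+h]$. Jensen's inequality, integrated over $t$, shows that $I[F]\ge0$ for convex $F$. For strictly convex $F$ we have $I[F]>0$, because $\dot L$ is not constant.

For $F(v)=v^2$, Parseval's theorem evaluates the inner integral in \eqref{jensen} as
\begin{align*}
\frac1\pi\int_0^\infty\Omega^2|\hat L|^2\left[1-\frac{\sin^2(\Omega h/2)}{(\Omega h/2)^2}\right]d\Omega .
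\end{align*}
Using $\int_0^\infty(x^2-\sin^2x)\,x^{-4}\,dx=\pi/3$, we obtain, with no restriction on $v_*$,
\begin{align}
I[v^2]=N_0 .
\label{IN0}
\end{align}

\subsection{Photon number}

The mirror condition is $g(U)=-f(V)$, where $U=t+L(t)$ and $V=t-L(t)$. Up to a constant phase, the exact Bogoliubov coefficient is the standard expression (see e.g.~\cite{Good})
\begin{align}
\beta_{\text{mirr}}(k,k')=\frac{\sqrt{kk'}}{\pi(k+k')}\int\dot L(t)\,e^{i(k+k')t+i(k-k')L(t)}\,dt .
\label{betam}
\end{align}
As in~\cite{Good}, we use the variables $\Omega=k+k'$ and $z=(k-k')/\Omega$, for which $dk\,dk'=\frac12\Omega\,d\Omega\,dz$.

Since $|z|v_*<1$, we may define a sheared profile $L_z$ by $L_z\bigl(t+zL(t)\bigr)=L(t)$. The integral in \eqref{betam} is the Fourier transform of $\dot L_z$ at frequency $\Omega$. Hence
\begin{align}
\Nm=\frac34\int_{-1}^1(1-z^2)\,N_0[L_z]\,dz ,
\end{align}
where $N_0[L_z]$ is \eqref{N0} evaluated on $L_z$.

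The chord velocity of $L_z$ is $\bar v/(1+z\bar v)$, and the form of \eqref{Idef} is unchanged by a reparametrisation of time. Equation \eqref{IN0} therefore gives
\begin{align}
N_0[L_z]=\frac1{2\pi^2}\int_{\mathbb R^2}\frac{\partial_t\bar v\,\partial_{t'}\bar v}{(1+z\bar v)^4}\,dt\,dt' .
\end{align}
The remaining integral is elementary,
\begin{align*}
\frac34\int_{-1}^1\frac{1-z^2}{(1+zv)^4}\,dz=\frac1{(1-v^2)^2}=\frac12\,\frac{d^2}{dv^2}\bigl(v\artanh v\bigr),
\end{align*}
and we arrive at
\begin{align}
\Nm=I[v\artanh v]=N_0+\tfrac13I[v^4]+\tfrac15I[v^6]+\cdots .
\label{Nm}
\end{align}
The series converges by \eqref{Idef}, since $v_*<1$. Each of its terms is strictly positive, so every order of the relativistic expansion increases the photon number.

The function $v^2/(1-v_*^2)^2-v\artanh v$ is also convex on $[-v_*,v_*]$. Thus
\begin{align}
N_0<\Nm\le\frac{N_0}{(1-v_*^2)^2},
\label{mirrorbounds}
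\end{align}
which completes the proof of~\eqref{main}.

As a consistency check, apply \eqref{jensen} and \eqref{Nm} formally to a mirror whose velocity changes permanently from $-v$ to $v$. The $h$ integral diverges logarithmically with the coefficient $(\theta\coth\theta-1)/(2\pi^2)$, where $\theta=2\artanh v$. This is the infrared coefficient found in~\cite{Ritus}.

\section{Comparison\label{sec:comparison}}

\subsection{Photon number}

Under the condition in \eqref{main}, the simulation error $\Nm-\Nc$ exceeds the entire relativistic correction $\Nm-N_0$. As an estimate of the mirror's photon number, the circuit is thus always less accurate than the nonrelativistic formula.

Note that $N_0$ is computed from the full function $L(t)$. A harmonic modulation of the Josephson energy, which is proportional to $1/L$, puts higher harmonics into $L$. These increase $N_0$ itself and are not relativistic corrections in the sense of~\eqref{Nm}.

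For the Robin boundary, \eqref{upper}, \eqref{lower} and \eqref{mirrorbounds} combine into
\begin{align}
(1-v_*^2)^2(1-\delta)\le\frac{\Nc}{\Nm}
<\frac1{6\pi^2N_0}\int_0^\infty\frac{\Omega^3|\hat L|^2}{1+L_-^2\Omega^2/3}\,d\Omega .
\label{ratio}
\end{align}
If a profile of any amplitude is slowed down to $L(t/T)$, both $\delta$ and $v_*^2$ are $O(T^{-2})$. Neither inequality in \eqref{main} can therefore be improved by a constant factor.

The bounds do not deteriorate with the duration of the drive. Consider
\begin{align}
L(t)=\Lambda\bigl[1+\varepsilon\,\chi(t/T)\sin\omega_dt\bigr],\qquad
0<\varepsilon<1,\qquad v_0:=\varepsilon\Lambda\omega_d<1 .
\label{drive}
\end{align}
The envelope $\chi$ is smooth and compactly supported, takes values in $[0,1]$, and equals $1$ on an open interval. As $T\to\infty$ the integrals in \eqref{ratio} concentrate at $\omega_d$ and $2\omega_d$. Using $\int\chi^4\le\int\chi^2$, we obtain, up to terms that vanish in this limit,
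\begin{align}
(1-v_0^2)^2\left[1-\frac{4+8\varepsilon^2+6(1+\varepsilon)^2}{15}(\Lambda\omega_d)^2\right]
\le\frac{\Nc}{\Nm}\le\frac1{1+\frac13(1-\varepsilon)^2(\Lambda\omega_d)^2}.
\end{align}
The two parameter sets of \cite{DL} have $\varepsilon=1/4$, with $\Lambda\omega_d\approx0.068$ and $1.55$. For a long drive, the ratio is above $0.995$ in the first case and below $0.69$ in the second.

For $c>0$, the condition in \eqref{main} says that
\begin{align*}
\omega_pL\ge\bigl(1+\sqrt{3/2}\,\bigr)^{1/2}\approx1.492
\end{align*}
at all times. If instead the static value of $\omega_pL$ is below $\sqrt2$, then \eqref{reverse} and \eqref{mirrorbounds} give modulations with $\Nc>\Nm$. The sign of the discrepancy thus depends on the size of $\omega_p$ relative to $1/L$, even when $\omega_p$ is far above the drive frequency. The design parameters of \cite{Johansson} give $\Lambda=0.44\,$mm and $c\approx0.59\,$mm, which lie on the reversed side. This is in line with the capacitive enhancement found at first order in~\cite{Rego14}.

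\subsection{Entanglement}

In either system the outgoing state is a pure Gaussian state with finite mean photon number $N$. By the Bloch-Messiah reduction~\cite{Braunstein}, it is a product of squeezed vacua in a suitable orthonormal basis of modes. The squeezing parameters satisfy $\sinh r_j=s_j$, where $s_j$ are the singular values of the exact beta coefficient. We consider two measures of entanglement, both based on the negativity used in~\cite{DL}.

The first is the largest negativity $\mathcal N_{\max}$ between two orthogonal modes. Wolf, Eisert and Plenio showed that the largest two-mode logarithmic negativity obtainable by passive transformations from a Gaussian state of finitely many modes is $\max\bigl(0,-\frac12\ln\lambda_1\lambda_2\bigr)$~\cite{WEP}. Here $\lambda_1$ and $\lambda_2$ are the two smallest eigenvalues of the covariance matrix, normalised to the identity in the vacuum. We apply this to the span of any two given modes and the two most squeezed modes, on which $\lambda_j=e^{-2r_j}$. The result is
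\begin{align}
\mathcal N_{\max}=\tfrac12\bigl(e^{r_1+r_2}-1\bigr).
\end{align}
For the Robin boundary, \eqref{singular} then bounds $\mathcal N_{\max}$ for every modulation in terms of the first-order kernel alone.

For the drive \eqref{drive}, we show in Appendix~\ref{app:harmonic} that
\begin{align}
\limsup_{T\to\infty}s_1(\beta_0)\le\frac{v_0}2,\qquad
\liminf_{T\to\infty}s_j(\beta_{\text{mirr}})\ge S:=\sqrt{\frac{v_0^2}4+3J_2(v_0)^2}
\label{harmonic}
\end{align}
for every fixed $j$. Here $J_2$ is the Bessel function, which is positive on $(0,1)$. Consequently, for $c=0$,
\begin{align}
\limsup_{T\to\infty}\mathcal N_{\max}^{\text{circ}}
\le\frac{e^{2\arsinh(v_0/2)}-1}2
<\frac{e^{2\arsinh S}-1}2
\le\liminf_{T\to\infty}\mathcal N_{\max}^{\text{mirr}} .
\end{align}
At every amplitude and frequency allowed in \eqref{drive}, a sufficiently long drive makes the best pair of mirror modes more entangled than any pair of circuit modes.

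The second measure allows a comparison for arbitrary modulations. In the spirit of global entanglement~\cite{MW}, divide the frequency axis into bins of width $\Delta k$. Let $a_i$ annihilate the uniform wave packet in the $i$th bin, and let $\mathcal N_i$ be the negativity between this mode and the rest of the field. With $n_i=\langle a_i^\dagger a_i\rangle$ and $m_i=\langle a_i^2\rangle$, purity of the full state gives
\begin{align}
\mathcal N_i=\tfrac12\Bigl(\nu_i-1+\sqrt{\nu_i^2-1}\Bigr),\qquad
\nu_i^2=(1+2n_i)^2-4|m_i|^2 .
\end{align}

As $\Delta k\to0$, the projection onto these packets tends strongly to the identity. Since the beta coefficient is Hilbert-Schmidt, $\sum_in_i\to N$ and $\max_in_i\to0$. The kernel $\langle a(k)a(k')\rangle$ is square integrable, with squared norm $\sum_js_j^2(1+s_j^2)$. The sum $\sum_i|m_i|^2$ is at most the part of this squared norm in the strip $|k-k'|<\Delta k$, and so tends to zero. Finally, $\mathcal N_i^2=(n_i+n_i^2-|m_i|^2)\bigl(1+o(1)\bigr)$ uniformly in $i$. Hence
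\begin{align}
\lim_{\Delta k\to0}\sum_i\mathcal N_i^2=N .
\end{align}
By this measure the mirror generates more entanglement whenever \eqref{main} applies.

\section{Conclusions\label{sec:conclusions}}

We have shown that a moving mirror emits more photons than its Robin simulation at every amplitude and every subluminal speed, with the nonrelativistic formula lying strictly between the two. This turns the first-order comparison of \cite{DL} into an exact inequality, with the explicit error bounds~\eqref{ratio}. The ordering extends to the full SQUID boundary condition when $\omega_pL$ is large enough, and the optimal threshold lies between $1.414$ and $1.492$.

Several questions remain. We have not determined the threshold exactly. The ordering of the optimal two-mode negativities is proved only for the Robin boundary under long harmonic drives. We make no claim about the spectrum frequency by frequency, nor about a massive field or a closed waveguide.

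\begin{appendix}

\section{Retarded Green operator\label{app:green}}

Outside the modulation interval, the characteristic exponents of \eqref{ode} solve $cs^2+s+1/\Lambda=0$ and have negative real parts. Propagation within the modulation interval contributes a bounded factor. The retarded Green function is therefore bounded by a constant times $e^{-\kappa(t-t')}$ for some $\kappa>0$, and $G$ is bounded on $L^2(\mathbb R)$.

Nonzero homogeneous solutions grow into the past, so $G$ is the two-sided inverse of $D+\lambda$ on the domain of $D$. Thus $DG=1-\lambda G$ is bounded, and $GD$ extends to the bounded operator $1-G\lambda$. Products with $D$ on the right are always understood as such extensions.

By interpolation $|\omega|^{1/2}G|\omega|^{1/2}$ is bounded, so the map $f\mapsto g$ is bounded in $\|\cdot\|_{\KG}$. Integration by parts in \eqref{ode} shows that it preserves the symplectic form $\int f_1\dot f_2\,dt$, and the advanced solution gives its inverse. It is hence a Bogoliubov transformation.

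The operator $C$ is admissible because $\hat L$ decreases rapidly. Since $P$ commutes with $D$,
\begin{align}
Z=-G[P,\lambda]G=(G\lambda)\,C\,(\lambda G).
\label{Zformula}
\end{align}
This shows that $Z$ is admissible. It also gives \eqref{ZC}, because $(1+LD)G\lambda=1=\lambda G(1+DL)$.

If $L=\Lambda+\varepsilon\ell$ and $\varepsilon\to0$, the operators $G$, $DG$ and $GD$ converge in norm to their static values, while $C/\varepsilon$ is fixed. By \eqref{Zformula}, $Z/\varepsilon$ and $\tilde Z/\varepsilon$ converge in Hilbert-Schmidt norm. Hence $Z/\varepsilon$ converges in $\|\cdot\|_*$, which justifies~\eqref{first}.

\section{Frequency average at finite plasma frequency\label{app:average}}

In this appendix we prove \eqref{average}. Set
\begin{gather*}
x=ck,\qquad y=ck',\qquad s=x+y,\\
p=xy,\qquad\sigma=x^2+y^2,\qquad B=aa'=1+\sigma+p^2 .
\end{gather*}
By hypothesis $(L_-a-c)/c\ge\sqrt{3/2}\,a+x^2$, and similarly for $a'$. Multiplying these and using $\sigma\ge2p$, we find $w\ge p\bigl(\frac32B+2p\bigr)$. Hence
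\begin{align}
\frac{aa'}{1+2w}\le\rho:=\frac{B}{1+3pB+4p^2},
\end{align}
and it suffices to show that $\int_0^sp\rho\,dx<s^3/6$.

If $s^2\ge2$, we use $p\rho<\frac13$. The integral is then less than $s/3\le s^3/6$.

If $s^2<2$, then $0<p<\frac12$ for $0<x<s$. Since $\sigma\ge2p$ and $B\ge1+2p$,
\begin{align}
(1+\sigma-3p)(1+3pB+4p^2)-B
&=p\bigl[(1+\sigma-3p)(3B+4p)-3-p\bigr]\notag\\
&\ge p\bigl[(1-p)(3+10p)-3-p\bigr]\notag\\
&=p^2(6-10p)>0 .
\end{align}
Thus $\rho<1+\sigma-3p=1+s^2-5p$. The claim follows from $\int_0^sp\,dx=s^3/6$ and $\int_0^sp^2\,dx=s^5/30$.

\section{Long harmonic drive\label{app:harmonic}}

In this appendix we prove the two estimates in \eqref{harmonic}.

\subsection{First-order kernel}

The identity
\begin{align}
\frac{2\sqrt{kk'}}{k+k'}=\int_{-\infty}^\infty\frac{(k/k')^{i\tau}}{\cosh\pi\tau}\,d\tau
\end{align}
expresses $\beta_0$, up to a constant phase, as an average of unitary conjugates of the operator with kernel $(k+k')\hat L(k+k')/(2\pi)$. Up to a phase, this is the kernel of $P\dot L(1-P)$. Therefore
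\begin{align}
s_1(\beta_0)\le\|P\dot L(1-P)\| .
\end{align}

For \eqref{drive} we have, uniformly in $t$,
\begin{align*}
\dot L=\tfrac12v_0\,\chi(t/T)\bigl(e^{-i\omega_dt}+e^{i\omega_dt}\bigr)+O(1/T).
\end{align*}
The term with $e^{-i\omega_dt}$ has operator norm at most $v_0/2$. The term with $e^{i\omega_dt}$ contributes only through its Fourier components at positive frequency. Their total weight is $\frac{v_0}{4\pi}\int_{\omega_dT}^\infty|\hat\chi|$, which tends to zero. This proves the first estimate.

\subsection{Mirror}

Fix a $j$-dimensional space of smooth functions $\psi$ with compact support in the open interval where $\chi=1$. Send in
\begin{align*}
f(V)=\psi(V/T)\,e^{i\omega_dV/2}.
\end{align*}
For large $T$ this wave meets the mirror only where $\chi=1$. There $L$ is a periodic function of $U$, so we can write $e^{-i\omega_dL}=\sum_nd_ne^{-in\omega_dU}$ with rapidly decreasing $d_n$. Since $V=U-2L$, the reflected wave is
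\begin{align}
g(U)=-\psi(U/T)\sum_nd_n\,e^{-i(n-\frac12)\omega_dU}+\mathcal R(U).
\end{align}
Both $\mathcal R$ and its derivative are $O(1/T)$ on a support of length $O(T)$. Hence $\|\mathcal R\|_{\KG}^2=O(1/T)$.

With $\vartheta=\omega_dt$, an integration by parts gives, for $n\ge1$,
\begin{align}
|d_n|=\frac{v_0}{2\pi n}\left|\int_0^{2\pi}\cos\vartheta\;e^{in\vartheta+i(n-1)v_0\sin\vartheta}\,d\vartheta\right| .
\end{align}
In particular $|d_1|=v_0/2$ and $|d_2|=J_2(v_0)$. As $T\to\infty$ the terms of $g$ concentrate at distinct frequencies, while $\|f\|_{\KG}^2\sim\omega_dT\|\psi\|^2$. Therefore
\begin{align}
\frac{\|Pg\|_{\KG}^2}{\|f\|_{\KG}^2}\longrightarrow\sum_{n\ge1}(2n-1)|d_n|^2\ge S^2,
\end{align}
uniformly over nonzero $\psi$ in our finite-dimensional space.

It remains to remove the positive frequency tail of $f$, for which $\|Pf\|_{\KG}\to0$. The squared norm $\|f\|_{\KG}^2$ is proportional to
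\begin{align*}
\int_{\mathbb R^2}\frac{|f(t)-f(t')|^2}{(t-t')^2}\,dt\,dt' ,
\end{align*}
and the map $U\mapsto V$ is bi-Lipschitz uniformly for large $T$. Reflection is hence uniformly bounded in this norm, and replacing $f$ by $(1-P)f$ does not change the limit. The min-max principle now gives the second estimate.

\end{appendix}

\end{document}
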